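# A short proof, and a correction, of Mortier's theorem on the combinatorial cohomology of long knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mortier's main theorem states that (1) tree diagrams form a cochain complex, (2) "Reidemeister-far" diagrams satisfy a Stokes formula, and (3) far cocycles define cohomology classes of the space of long knots. We give short proofs of (1) and (2) exactly as stated. Statement (3) is false in general: we construct a far cocycle that does not vanish on a boundary. We prove a corrected version by counting the boundary points of a compact 1-manifold. Its extra hypothesis is vacuous in cohomological degrees at most 2.

## 1. Statements

### 1.1 Mortier's definitions

We follow the arXiv version of [M1]. Coefficients are integers.

**Diagrams.** A *tree diagram* $A$ is a finite set of *leaves* on $\mathbb R$, up to isotopy, partitioned into *polygons* of size at least 2. Each polygon carries a spanning tree of arrows. Call a polygon a *chord* if it has two leaves, and *big* otherwise. If $A$ has $n$ leaves and $d$ arrows, its *codimension* is
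$$\iota(A)=2d-n=\sum_P(|P|-2).$$

The arrows generate a partial order $\prec$, read "lies below". A diagram is *monotonic* if $\prec$ is total on each polygon. A *refinement* of $A$ is a monotonic diagram with the same polygons whose order extends $\prec$. The *triangle relations* identify each diagram with the sum of its refinements. The quotient module $\tilde{\mathcal A}^i_d$ is free on the monotonic diagrams with $d$ arrows and codimension $i$.

**The differential.** An *edge* $e=\{u,v\}$ is a pair of neighbouring leaves. It is *admissible* if $u\in P$ and $v\in Q$ for different polygons $P,Q$. Identifying $u$ with $v$ then gives a diagram $A_e$, in which $P$ and $Q$ merge into a polygon $M$.

Let $[\,\cdot\,]$ be 1 for a true statement and 0 for a false one. Write $X<Y$ if $\min X<\min Y$, and put
$$N(X,Y)=\#\{(x,y)\in X\times Y:x<y\}.$$
Let $p=|P|$ and $q=|Q|$. Let $P'$ be $P$ for even $p$ and $P\setminus u$ for odd $p$, and define $Q'$ likewise. Mortier's sign, written additively, is $\varepsilon_A(e)=(-1)^{\mathrm{loc}+\mathrm{glo}}$, where
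$$\mathrm{loc}=N(P',Q')+(p+1)N(u,Q)+(q+1)N(v,P)+pq\big([u<v]+[P<Q]\big),$$
$$\mathrm{glo}=pq+\sum_{R\ne P,Q}|R|\big(p[P<R]+q[Q<R]+|M|[M<R]\big).$$
Put $\chi(P)=-1$ if $P$ is a chord whose arrow points backwards, and $\chi(P)=1$ otherwise. Then
$$\delta A=\sum_{e\text{ admissible}}\chi(P)\chi(Q)\,\varepsilon_A(e)\,A_e .$$

**Farness.** A monotonic diagram is *far* if it has none of the following:

- (I) an arrow joining two neighbours;
- (II) disjoint admissible edges $\{v,v'\},\{x,x'\}$ with $v\prec x$ and $v'\prec x'$;
- (III) disjoint admissible edges $\{v,v'\},\{x,x'\},\{y,y'\}$ with $v\prec x$, $x'\prec y$ and $v'\prec y'$.

Thus (II) is a bigon and (III) is a triangle, with sides at different heights. A cochain is far if all its monotonic terms are.

**Germs.** A *germ* $\gamma$ is a monotonic diagram with a sign for each pair $x\prec y$, of the form $\operatorname{sgn}\det(a_y,a_x)\neq0$ for some vectors $a_x\in\mathbb C$. It records the multiple points and writhes of a knot projection with tangent vectors $a_x$. Let $w(P)$ be this sign for a chord and 1 for a big polygon, and write $\chi w(P)=\chi(P)w(P)$. For a chord $P=\{x<y\}$,
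$$\chi w(P)=\operatorname{sgn}\det(a_y,a_x).\tag{1.1}$$

A *copy* of a monotonic diagram $A$ in $\gamma$ is a set of polygons of $\gamma$ that includes all the big ones and forms the diagram $A$. Its *weight* is $\prod w(P)$. The sum of the weights of all copies is $\langle\!\langle A,\gamma\rangle\!\rangle$.

**Splittings.** Represent a big polygon $M$ of $\gamma$ by the oriented lines $\mathbb Ra_x$, $x\in M$. Write $M=X\cup Y$ with $X\cap Y=\{\ell\}$ and $|X|,|Y|\ge2$, and translate the lines of $Y$ by $a_\ell$. Then $M$ is replaced by two polygons $P,Q$, joined by an edge $e$ along $\ell$, together with $(|X|-1)(|Y|-1)$ *extra chords*.

The combinatorial type of this arrangement is a *splitting* $\gamma_s$, and we call $(P,Q,e)$ a *marking* of it. The marking is unique if $P$ and $Q$ are both big. Otherwise the splitting is a *slide* of one line to one side. Put
$$\partial\gamma=\sum_{\text{splittings}}\chi w(P)\,\chi w(Q)\,\varepsilon_{\gamma_s}(e)\,\gamma_s .$$
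Lemma 2 shows that the choice of marking is irrelevant.

**The pairing.** The knots realising $\gamma$ form a stratum of codimension $\iota(\gamma)$. Mortier's co-orientation is determined inductively by two rules:

- points are positive in codimension 0;
- the boundary of a small positive transverse disc meets each $\gamma_s$ with the sign that $\gamma_s$ has in $\partial\gamma$.

We reprove its existence in §4.2. If an $i$-chain $c$ meets the strata $\gamma_k$ of codimension $i$ with signs $\eta_k$, then $\{\alpha,c\}=\sum_k\eta_k\langle\!\langle\alpha,\gamma_k\rangle\!\rangle$.

### 1.2 What was known

Let $H^i_{d,\mathrm{far}}$ consist of the classes of $\tilde{\mathcal A}^*_d$ that have a far representative. The main theorem of [M1] (Theorem 3.11) asserts the following.

1. $(\tilde{\mathcal A}^*_d,\delta)$ is a finite cochain complex.
2. $\langle\!\langle\delta\alpha,\gamma\rangle\!\rangle=\langle\!\langle\alpha,\partial\gamma\rangle\!\rangle$ for every far $\alpha$ and every germ $\gamma$.
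3. The pairing induces a natural map from $H^i_{d,\mathrm{far}}$ to the cohomology of the space of long knots. Its image consists of homogeneous Goussarov–Polyak–Viro formulas [GPV] for $i=0$, and of arrow-germ formulas [M2] for $i=1$.

I know of no argument for it other than Mortier's. That argument uses two tables of parity cases, an induction over seven moves, an inductive construction of co-orientations, a list of degenerations, and the equations of [M2]. In degree 1, both [M2] and the recent paper [Z] check cocycles against the list of codimension-two singularities.

### 1.3 What is new

A *cut* of a monotonic diagram $B$ is a partition of its leaves into blocks of consecutive leaves with the following property: $\prec$ extends to a total order in which every block is an interval, ordered either as on $\mathbb R$ or oppositely.

Call a monotonic diagram $A$ *sparse* if, for each diagram $B$ formed by three or more big polygons of $A$, every cut of $B$ has at least $\iota(B)+4$ blocks. **Every diagram with at most two big polygons is sparse.** This covers all diagrams of codimension at most 2 and all the examples in [M1].

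Let $\mathcal E$ be the space of long knots.

**Theorem A.** *Statements (1) and (2) hold. Moreover:*

*(3a) If $\alpha\in\tilde{\mathcal A}^i_d$ is a combination of far sparse diagrams, then $\{\alpha,\partial c\}=\{\delta\alpha,c\}$ for every generic $(i+1)$-chain $c$. Hence the pairing induces a natural map*
$$H^i(\mathcal S_d)\to H^i(\mathcal E;\mathbb Z),$$
*where $\mathcal S_d$ is the subcomplex of those $\alpha$ for which both $\alpha$ and $\delta\alpha$ are far and sparse.*

*(3b) Every far 0-cocycle is a homogeneous Goussarov–Polyak–Viro formula for long virtual knots. Every far 1-cocycle is an arrow-germ formula.*

**Theorem B.** *There are a far diagram $\beta$, with $\alpha=\delta\beta$ also far, and a disc $D$ of long knots such that $\{\alpha,\partial D\}=\pm1$. Thus a far cocycle need not give a cocycle on the space of knots, and (3) is false as stated.*

Theorem A falls short of (3) in two respects. First, it assumes sparseness. Theorem B shows that some extra hypothesis is unavoidable, though I do not claim that this one is optimal. Second, $H^i_{d,\mathrm{far}}$ also divides out coboundaries of cochains that are not far and sparse. I do not prove that these vanish on cycles, even for $i=1,2$. The argument in [M1] does not treat non-far primitives either. For $i=0$ neither issue arises.

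The proof rests on one observation. After a change of basis, $\delta$ is the alternating sum of the faces of the simplex $t_1\le\dots\le t_n$. The co-orientation is then the sign of a Jacobian. Theorem A uses standard transversality and no result of [M1] or [M2].

Counting configurations in this way is the intersection-theoretic form of configuration space integrals [BT, CCL, P]; see also [PV, V]. Related changes of sign in low codimension appear in [BL] and [M3, §5.1]. Theorem B uses Laman's theorem and the technique of parallel redrawings [L, W].

## 2. The complex

List the leaves of $A$ polygon by polygon, with the polygons in increasing order and each polygon increasing. Let $\operatorname{inv}A$ be the number of inversions of this list, and put
$$s(A)=(-1)^{\operatorname{inv}A}\prod_P\chi(P).$$

**Lemma 1.** *If the admissible edge $e$ joins the $j$th and $(j+1)$th of the $n$ leaves, then*
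$$\chi(P)\chi(Q)\,\varepsilon_A(e)=(-1)^{n-j}s(A)s(A_e).$$

*Proof.* Work modulo 2. For disjoint sets, $N(X,Y)+N(Y,X)=|X||Y|$. So
$$\nu(X,Y)=N(X,Y)+|X||Y|[X<Y]$$
is symmetric, and $\operatorname{inv}A$ is the sum of $\nu$ over unordered pairs of polygons. Substituting
$$N(P',Q')=N(P,Q)+pN(u,Q)+q\big(p+N(v,P)\big)+pq[u<v]$$
gives
$$\mathrm{loc}=\nu(P,Q)+pq+N(u,Q)+N(v,P).\tag{2.1}$$
Take $u<v$ and $M=(P\cup Q)\setminus v$. Since $N(P,R)+N(Q,R)+N(M,R)=N(v,R)$,
$$\mathrm{glo}=pq+\sum_{R\neq P,Q}\big(\nu(P,R)+\nu(Q,R)+\nu(M,R)+N(v,R)\big).$$
In $\mathrm{loc}+\mathrm{glo}$, the $\nu$-terms add up to $\operatorname{inv}A+\operatorname{inv}A_e$. The $N$-terms count the $n-j$ leaves to the right of $u$. Finally, $\chi(M)=1$. ∎

**Proof of (1).** Each refinement of $A_e$ refines $A'_e$ for exactly one refinement $A'$ of $A$, found by restricting the order. The coefficient of $e$ is the same for $A$ and $A'$. So $\delta$ respects the triangle relations.

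In the basis $s(A)A$, Lemma 1 reads $\delta=\sum_j(-1)^{n-j}d_j$, where $d_j$ shrinks the $j$th edge if the result is a forest and is zero otherwise. Since $d_jd_k=d_{k-1}d_j$ for $j<k$, we get $\delta^2=0$. The total rank is finite because $n\le2d$. ∎

## 3. The Stokes formula

**Lemma 2.** *The coefficient of a slide in $\partial\gamma$ does not depend on the marking, and opposite slides have opposite coefficients.*

*Proof.* Let the line $m$ slide to $b+\mathbb Ra_m$. Let $Q$ be the polygon formed by the other lines, and let $P$ be the chord where $m$ meets $\ell$. By (2.1),
$$\mathrm{loc}\equiv N(m,Q)+[v<u]+[\ell<m].$$
On $\ell$, the leaf $v$ is at $0$ and the leaf $u$ is at $\tau a_\ell$, where $\tau=\det(b,a_m)/\det(a_\ell,a_m)$. Hence $(-1)^{[v<u]}=-\operatorname{sgn}\tau$. By (1.1), $\chi w(P)=(-1)^{[\ell<m]}\operatorname{sgn}\det(a_\ell,a_m)$. The coefficient is therefore
$$-(-1)^{N(m,Q)+\mathrm{glo}}\;\chi w(Q)\,\operatorname{sgn}\det(b,a_m).$$
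Chords do not affect the parity of $\mathrm{glo}$. So this expression is independent of $\ell$ and odd in $b$.

When $|M|=3$, the chord $Q$ can also vary. But any two of the three markings share a chord, which we take as $Q$. ∎

**Proof of (2).** Let $A$ be a far diagram. Then $\langle\!\langle A,\partial\gamma\rangle\!\rangle$ is a sum over copies of $A$ in splittings. Sort the copies by how many of their polygons come from the split polygon $M$.

*At most one.* The splitting is a slide, and the same copy occurs in the opposite slide. These terms cancel by Lemma 2.

*At least three.* Choose a marking with $P$ and $Q$ in the copy. Among the extra chords in the copy, take one nearest to the line $\ell$. In the copy it is a neighbour of both $P$ and $Q$. This gives a triangle (III), so the case does not occur.

*Exactly two.* They are $P$ and $Q$ for a unique marking. Shrinking $e$ gives a copy in $\gamma$ of a refinement of $A_e$. Conversely, an admissible edge $e$ of $A$ and such a copy determine the marked splitting: $X$ and $Y$ are the images of the polygons at the left and right ends of $e$.

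So the remaining terms correspond bijectively to the terms of $\langle\!\langle\delta A,\gamma\rangle\!\rangle$. Corresponding terms are equal. Indeed, $\varepsilon$ ignores all chords other than $P$ and $Q$, and the factor $w(P)w(Q)$ occurs once in $\partial\gamma$ and once in the weight. ∎

## 4. Cocycles on the space of knots

### 4.1 General position

We take $\mathcal E$ to be the space of smooth embeddings $f=(z,h):\mathbb R\to\mathbb C\times\mathbb R$ with $f(t)=(t,0)$ for $|t|\ge1$ and $|\operatorname{Re}z(t)|<1$ for $|t|<1$. We use this standard model in place of finite-dimensional approximations. In a compact family, the parameters of all crossings stay in a compact subset of $(-1,1)$.

Consider a semialgebraic condition of codimension $c$ on the jets of $z$ at $r$ distinct unspecified parameters in $(-1,1)$. Say that it *costs* $c-r$. For example, $r$ branches through one point cost $2(r-1)-r=r-2$. Costs at disjoint sets of parameters add.

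Call a smooth simplex in $\mathcal E$ *generic* if all its faces are transverse to the strata of the countably many conditions used below. By multijet transversality [GG, II.4], simplices can be perturbed to generic ones, inductively over their faces. So generic simplices compute the homology of $\mathcal E$. *No knot in a generic $k$-simplex satisfies a condition of cost greater than $k$.*

### 4.2 The pairing is a count of zeros

Let $A$ be a tree diagram of codimension $i$, and let $\sigma=(f_\theta)_{\theta\in\Delta^k}$ be generic. Let $Z_A(\sigma)\subset\mathbb R^n\times\Delta^k$ be the set of $(t,\theta)$ with $t_1<\dots<t_n$ and
$$z_\theta(t_y)-z_\theta(t_x)=0,\qquad h_\theta(t_x)<h_\theta(t_y)\qquad\text{for each arrow }(x,y).$$
This is an open part of a transverse zero set of a map to $\mathbb C^d$, so it is a manifold of dimension $k-i$. Give it $s(A)$ times its orientation as a zero set.

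Changing the spanning trees changes the equations by a complex-linear automorphism, which preserves orientation. So $Z_A$ is the disjoint union of the oriented manifolds $Z_{A'}$ over the refinements $A'$ of $A$. Thus $Z$ respects the triangle relations.

**The boundary.** Let $k=i+1$, and let the $j$th edge $e$ be admissible. On the face $t_j=t_{j+1}$, the equations of $A$ become those of $A_e$, which are also transverse. Adding all the sets $Z_{A_e}(\sigma)$ to $Z_A(\sigma)$ therefore gives a 1-manifold with boundary, $\bar Z_A(\sigma)$.

In the oriented boundary of $\{t_1\le\dots\le t_n\}\times\Delta^k$, the face $t_j=t_{j+1}$ has sign $(-1)^{j-1}$, and the part over $\partial\Delta^k$ has sign $(-1)^n$. Lemma 1 gives
$$\partial\bar Z_A(\sigma)=(-1)^n\big(Z_A(\partial\sigma)-Z_{\delta A}(\sigma)\big).\tag{4.1}$$

**The signs.** Let $k=i$ and let $A$ be monotonic. A point of $Z_A(\sigma)$ already costs $i$, so its knot has no other singularities apart from ordinary crossings. The point is therefore an intersection of $\sigma$ with the stratum of a germ $\gamma$, together with a copy of $A$ in $\gamma$.

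The factor $(-1)^{\operatorname{inv}A}$ turns the orientation of $\mathbb R^n$ into the product orientation of $\prod_P\mathbb R^P$. A chord $P=\{x<y\}$ contributes to the Jacobian a $2\times2$ block with determinant $\det(-z'(t_x),z'(t_y))$. By (1.1) its sign is $\chi w(P)$. The chord also contributes $\chi(P)$ to $s(A)$.

Hence the sign of the point is $\eta$ times the weight of the copy, where $\eta$ is the sign obtained after deleting all chords. We use $\eta$ to co-orient the stratum.

This is Mortier's co-orientation. It is positive in codimension 0. For the second rule, take a small positive disc $D$ transverse to $\gamma$, and a splitting $\gamma_s$ with marking $(P,Q,e)$. Let $A$ consist of $P$, $Q$ and the other big polygons of $\gamma_s$. The centre of $D$ gives a positive point of $Z_{A_e}(D)$. From it issues an arc of $Z_A(D)$, which traces the stratum $\gamma_s$. By (4.1), this arc ends at a point of $Z_A(\partial D)$ of sign $\chi(P)\chi(Q)\varepsilon_A(e)$. At that point $\eta=\chi w(P)\chi w(Q)\varepsilon_A(e)$, as required.

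Consequently, counting with signs,
$$\{A,\sigma\}=\#Z_A(\sigma).\tag{4.2}$$

### 4.3 Compactness

**Lemma 3.** *Let $A$ be far and sparse, of codimension $i$, and let $\sigma$ be generic. Then $Z_A(\sigma)$ is compact if $\dim\sigma=i$, and $\bar Z_A(\sigma)$ is compact if $\dim\sigma=i+1$.*

*Proof.* Take a sequence in $Z_A(\sigma)$ that converges in $\mathbb R^n\times\Delta^k$. Group the polygons into *clusters* according to the limit $O\in\mathbb C$ of their projections. The distinct limit parameters of the leaves of a cluster are its *branches*. They have distinct heights, because the limit knot is embedded. Put $\iota_O=\sum(|P|-2)$, summed over the cluster.

We show that each cluster is of one of three kinds:

- (a) it is one polygon, no leaves collide, and it costs $\iota_O$;
- (b) it is two polygons, the only collision is along one admissible edge, and it costs $\iota_O+1$;
- (c) it costs at least $\iota_O+2$.

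This suffices, since $\sum_O\iota_O=i$. Kind (c) cannot then occur, and kind (b) occurs at most once and only if $\dim\sigma=i+1$. So the limit lies in $Z_A(\sigma)$ or in some $Z_{A_e}(\sigma)$.

*One polygon.* If two leaves collide, then $z'=0$ on their branch, so $h$ is strictly monotone there. Two neighbouring leaves on this branch are then consecutive in height, hence joined by an arrow. This is (I). So we have (a).

*Three or more big polygons.* Let $B$ be the diagram they form. The branches partition its leaves into blocks. Order the blocks by height. Within a block, order by height if $h'\ne0$. If $h'=0$, then $z'\ne0$, so the block contains no two leaves of one polygon, and we use the order of $\mathbb R$. This is a cut. By sparseness there are at least $\iota_O+4$ branches, and we have (c).

*Several polygons, at most two of them big.* Choose two polygons $P,Q$ that include the big ones, so that $\iota_O=|P|+|Q|-4$. For each term of the sequence, take Euclidean coordinates $(x,y)$ with $P$ at the origin and $Q$ on the axis $y=0$. After passing to a subsequence, these coordinates converge.

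Suppose a branch carries $a$ leaves of $P$ and $b$ leaves of $Q$. By Rolle's theorem, on the limit branch $y$ vanishes to order at least $\max(a+b,1)$, and $x$ to order at least $\max(a,b,1)$. The coordinate system has three parameters. So the cost is at least
$$\sum_{\text{branches}}\big(\max(a+b,1)+\max(a,b,1)-1\big)-3\ \ge\ \sum_{\text{branches}}(a+b)-3=\iota_O+1.$$

Suppose we do not have (c). Then every branch has $(a,b)=(1,0)$, $(0,1)$ or $(1,1)$. Call the last kind *shared*. A shared branch exists, since $|P|+|Q|$ branches would cost $\iota_O+2$.

Any further equation would raise the cost. So all branches are immersed, each unshared branch is transverse to all the others, and the shared branches have distinct second derivatives $d^2y/dx^2$. Near the limit, two shared branches therefore meet at most twice near $O$, and any other two meet at most once.

The polygons $P$ and $Q$ use up all these intersections, except those between a $(1,0)$-branch and a $(0,1)$-branch. In particular, $P$ and $Q$ are neighbours on each shared branch. Two shared branches would give (II), so there is just one.

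If the cluster had further chords, take one with $|y|$ minimal. Since $y$ is monotone on the unshared branches, this chord is a neighbour of both $P$ and $Q$, which gives (III). So we have (b). ∎

**Proof of (3a).** A compact oriented 1-manifold has signed boundary count zero. Apply this to (4.1), using Lemma 3 and (4.2). ∎

### 4.4 Proof of (3b)

Let $\alpha$ be a far 0-cocycle, and consider $\langle\!\langle\alpha,\cdot\rangle\!\rangle$ on all Gauss diagrams, virtual ones included. By (I), no copy uses the arrow created by a first Reidemeister move. By (II), no copy uses both arrows created by a second move, and the copies using just one of them cancel in pairs. The two sides of a third move are opposite slides of a germ, so they have equal values by Lemma 2 and (2). Thus $\alpha$ is a homogeneous Goussarov–Polyak–Viro formula.

An arrow-germ formula is a combination of (possibly partial) arrow germs that vanishes on the meridians of all codimension-two strata [M2, §2]. A partial arrow germ is specified by a diagram $A$ of codimension 0 and an admissible edge $e$. Its value on a third move counts, with weights, the copies of $A$ that use exactly two arrows of the triangle and have $e$ as their common side. The count before the move is subtracted from the count after it.

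By the bijection in §3, this value is $\pm\langle\!\langle A_e,\gamma\rangle\!\rangle$, with a sign depending only on $(A,e)$. Every diagram of codimension 1 has the form $A_e$. So a far 1-cocycle $\alpha$ is a combination of partial arrow germs. It is sparse, so it vanishes on meridians by (3a).

This also holds for meridians of virtual diagrams. Make the virtual crossings real. They remain ordinary crossings over the whole meridian disc, so the configurations using one of them form whole components of $\bar Z_A$. Discard those components before counting boundary points. ∎

## 5. The counterexample

The degeneration that [M1, §2.2] misses can be seen on six lines. Draw a triangle and a line from each vertex to the opposite side. Keep the three vertices as triple points and the three feet as chords. The neighbour relation along the lines is $K_{3,3}$, which has no bigon or triangle. Yet the figure shrinks to a sextuple point, raising the codimension only from 3 to 4.

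To obtain a far *cocycle* with such a degeneration, we use a rigid figure without short cycles.

**Step 1: a rigid graph.** We use the theorem of Pollaczek-Geiringer and Laman [L]:

> Suppose a graph has $V$ vertices and $2V-3$ edges, and any $k\ge2$ of its vertices span at most $2k-3$ edges. Then for generic positions $p_x\in\mathbb R^2$, the linear forms $q\mapsto\langle p_x-p_y,\,q_x-q_y\rangle$, one for each edge $xy$, are independent.

The incidence graph of the projective plane over $\mathbb F_3$ has 26 vertices, 52 edges and girth 6. Among its subgraphs with $V\ge3$ vertices and $2V-3$ edges, choose $G$ with $V$ minimal. Then $V\ge4$, and any $k$ vertices with $3\le k<V$ span at most $2k-4$ edges. So the theorem applies to $G$. Taking $k=V-1$ shows that every vertex has degree at least 3.

Place $G$ generically. Rotating the $q_x$ by a right angle shows that the equations "$q_x-q_y$ is parallel to $p_x-p_y$" are independent. Their solutions are therefore exactly $q=\lambda p+c$ with $\lambda\in\mathbb R$ and $c\in\mathbb R^2$. Independence is an open condition, and the solution space varies continuously. Hence:

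> (R) If the edge directions are prescribed close to those of $p$, then in any solution either all edges have length zero or none has.

**Step 2: the cocycle.** Attach to $G$ a pendant edge $e_0$, ending at a new generic point $T$. Let $\ell_1,\dots,\ell_r$, with $r=2V$, be the lines of the $2V-2$ edges together with two more generic lines through $T$. Orient them. On the line of an edge, put a leaf at each of its two endpoints. On each of the two other lines, put one leaf at $T$.

Lay these leaves on $\mathbb R$, line after line. The leaves at each vertex form a big polygon. Make it *increasing*, meaning that $\prec$ agrees with $<$.

Between each line and the next, insert four *markers* side by side. A marker is a polygon of four consecutive leaves with heights $2,4,1,3$. Call the resulting monotonic diagram $\beta$. Its codimension is $(r-4)+8(r-1)=9r-12$.

Consider the graph whose vertices are the polygons of $\beta$ and whose edges are its admissible edges. It consists of $G$, the edge $e_0$, and paths of length 5 through the markers. It has no cycle of length less than 5. The corresponding graph of any $\beta_e$ therefore has no cycle of length less than 4. This excludes (II) and (III).

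The only non-admissible edges of $\beta$ or $\beta_e$ are those inside markers. The two ends of such an edge have a leaf at an intermediate height, which excludes (I) in every refinement. So $\beta$ and $\alpha=\delta\beta$ are far, and $\delta\alpha=0$.

**Step 3: the disc.** Take $r$ horizontal segments through one vertical line, the $k$th at height $k$ and directed along $\ell_k$. Call their common projection the *main point*. For each marker, take four non-parallel horizontal segments, at heights $2,4,1,3$, through a separate vertical line. Join all the segments by generic arcs, in the order given by $\beta$, to form a long knot.

At each of these multiple points, fix two segments and let the others move sideways by small horizontal translations. This gives a disc $D$ of knots, of dimension
$$(r-2)+8(r-1)=\iota(\alpha)+1.$$

**Step 4: the count.** Let $B$ be a refinement of some $\beta_e$. Suppose that $B$ is realised by a knot in $D$, or $C^1$-close to one. All polygons of $B$ are big, so each lies near one of the multiple points. Only increasing polygons fit near the main point. Near a marker point there is room for just one big polygon, and it has at most four leaves.

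If $e$ touches a marker, then $B$ has a non-increasing polygon with more than four leaves. This is impossible.

Otherwise the markers of $B$ fill the marker points, in order. This forces the leaves coming from $\ell_k$ onto the $k$th segment at the main point. The remaining polygons thus draw $G$ with edge directions close to those of $p$. If $e$ is an edge of $G$, then exactly one edge of this drawing has length zero, contradicting (R).

Only $e=e_0$ remains, and $B$ must be the refinement in which the merged polygon is increasing. This term of $\alpha$ has coefficient $\pm1$.

Over $D$, the equations of $B$ are linear, with one more unknown than equations. In a solution the marker segments are undisplaced and $q=\lambda p+c$, where $c$ is determined by the two fixed segments. The solution space is one-dimensional, so the equations are independent. The order of the leaves requires $\lambda>0$.

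Hence $Z_B(D)$ is a single ray, cut out transversally, and $Z_B(\partial D)$ is a single transverse point. Its sign is a local degree, so the signed count is unchanged when $D$ is perturbed slightly to a generic chain. By (4.2),
$$\{\alpha,\partial D\}=\pm1 .$$
This proves Theorem B. ∎

The value is odd, so the failure does not depend on sign conventions. It is stable under perturbation, so it also occurs for the piecewise linear chains in high-dimensional approximations used in [M1].
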